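# The Klivans–Swartz formula by growing a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klivans and Swartz proved that the projection volumes of the regions of a real hyperplane arrangement sum to the absolute values of the coefficients of its characteristic polynomial. We give a short proof from the definitions. Grow a ball about a generic point. When the ball reaches a flat $X$, the number of regions it meets jumps by $|\mu(X)|$. The new regions are exactly those whose nearest point lies in the relative interior of a face spanning $X$. Averaging over the centre gives the theorem, for central and affine arrangements alike.

## 1. The theorem

Let $\mathcal A$ be a finite set of affine hyperplanes in $\mathbb R^d$ whose normals span a space of dimension $r$. Its *regions* are the components of the complement of the hyperplanes. Its *flats* are the nonempty intersections of hyperplanes, including $\mathbb R^d$. Throughout, $C$ denotes a region and $X,Y$ denote flats.

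The Möbius function is defined by

$$
\sum_{X\supseteq Y}\mu(X)=\begin{cases}1&\text{if }Y=\mathbb R^d,\\ 0&\text{otherwise.}\end{cases}\tag{1}
$$

In the normalization of [KS], the characteristic polynomial is

$$
\chi_{\mathcal A}(t)=\sum_X\mu(X)\,t^{\,r-d+\dim X}.
$$

Put $w(X)=(-1)^{d-\dim X}\mu(X)$. We do not assume that $w(X)\ge 0$; this will follow from the proof.

For a nonempty convex set $K$, let $\pi_K(z)$ be the point of the closure $\overline K$ nearest to $z$. The point $\pi_C(z)$ lies in the relative interior of a unique face of the polyhedron $\overline C$. The affine hull of that face is a flat, which we call $X_C(z)$.

The $k$th *projection volume* of $C$ is the fraction of space that projects to the relative interior of a $k$-dimensional face:

$$
\nu_k(C)=\lim_{R\to\infty}\frac{\operatorname{vol}\{z\in B_R(a):\dim X_C(z)=k\}}{\operatorname{vol}B_R(a)}.\tag{2}
$$

Here $B_R(a)$ is the open ball of radius $R$ about a fixed point $a$. For a central arrangement take $a=0$; the ratio then does not depend on $R$. The Appendix checks that (2) is well defined in general.

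**Theorem A** ([KS, Theorem 5]). *For every finite real hyperplane arrangement and every $0\le k\le d$, the sum $\sum_C\nu_k(C)$ is the absolute value of the coefficient of $t^{\,r-d+k}$ in $\chi_{\mathcal A}(t)$.*

We prove a stronger, pointwise statement. Following [LP], call $z$ *generic* if its distances to the flats are pairwise distinct.

**Theorem B.** *If $z$ is generic, then for each flat $X$ exactly $w(X)$ regions $C$ satisfy $X_C(z)=X$.*

## 2. Earlier proofs and what is new

Drton and Klivans [DK] conjectured the formula for reflection arrangements and established it in types $A$, $B$ and $D$. The general proofs known to me are the following.

- **Zonotopes.** Klivans and Swartz [KS] combine Zaslavsky's theorem with the Perles–Shephard angle-sum formula and the equiprojectivity of zonotopes. They only sketch the affine case.
- **Integral geometry.** Kabluchko, Vysotsky and Zaporozhets [KVZ, Theorem 4.1] and Amelunxen and Lotz [AL, Theorem 6.1] combine Zaslavsky's theorem with conic Crofton or kinematic formulas. Schneider [S] works out the combinatorial core of the formula and of its extension to lower-dimensional faces.
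- **The Tits algebra.** Aguiar, Bastidas and Mahajan [ABM] use the valuation property of the $\nu_k$ to construct a characteristic element, and then apply Möbius inversion.
- **Pointwise counts.** Lofano and Paolini [LP, Corollary 5.13] and Kabluchko [K] prove the pointwise formula, stated as a sum over the flats of each dimension. The former use discrete Morse theory on the Salvetti complex. The latter works flat by flat, using normal cones, Farkas' lemma and a count of the regions met by a generic hyperplane.
- **Deletion–restriction.** Backman, Manecke and Sanyal [BMS] show that both sides satisfy the same recurrence. They also obtain the pointwise formula, and give a second proof of it using polarity and Minkowski sums in the algebra of indicator functions.

I regard the deletion–restriction proof as the simplest of these. Written out from the definitions above, it has four parts:

1. Prove that $\nu_k$ is a valuation. This means comparing the projections of a generic point, and the faces containing them, on four cones: a cone, its two halves and its section by a hyperplane.
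2. Deduce a deletion–restriction recurrence for $\sum_C\nu_k(C)$.
3. Prove the deletion–restriction theorem for the polynomial defined through (1). In [BMS] this standard recurrence serves as the definition.
4. Compute the base case and induct over arrangements in subspaces.

**What is new here is the proof, not Theorems A and B.** The observation behind it is that, for generic $z$, the single number $\operatorname{dist}(z,C)$ determines $X_C(z)$. So it is enough to count the regions that meet a ball.

Part 1 is thereby replaced by the fact that a local minimum of a convex function is global. Parts 2–4 are replaced by one classical count, which involves neither projections nor volumes. We never compare projections for two different arrangements, and we use no property of $\nu_k$ or $\mu$ beyond its definition.

Two ingredients are borrowed. Ordering the regions by distance from a generic point comes from [LP], where it is used to build a Morse matching. The Lemma below is Zaslavsky's region count inside an open convex set [Z1, Z2]. We prove it in full, by an elementary form of his Euler-characteristic argument. No cited result is used in the proofs.

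## 3. The proof

**Lemma.** *An open convex set $B\subseteq\mathbb R^d$ meets exactly $\sum_{X\cap B\ne\emptyset}w(X)$ regions.*

*Proof.* For each hyperplane, choose either the hyperplane itself or one of its two open sides, and intersect the choices. Call the nonempty sets so obtained *cells*. Every flat is a disjoint union of cells, the affine hull of a cell is a flat, and the $d$-dimensional cells are the regions.

For each flat $X$, summing over cells $G$, we have

$$
\sum_{G\subseteq X,\ G\cap B\neq\emptyset}(-1)^{\dim G}=\begin{cases}(-1)^{\dim X}&\text{if }X\cap B\ne\emptyset,\\ 0&\text{otherwise.}\end{cases}\tag{3}
$$

The second case is an empty sum. For the first, cut $X\cap B$ by the hyperplanes one at a time. A hyperplane either leaves a relatively open convex piece of dimension $j$ whole, or splits it into three such pieces of dimensions $j$, $j$ and $j-1$. Neither changes the sum of $(-1)^{\dim}$ over the pieces. The final pieces are the nonempty sets $G\cap B$ with $G\subseteq X$. Since $B$ is open, $\dim(X\cap B)=\dim X$ and $\dim(G\cap B)=\dim G$, which gives (3).

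Multiply (3) by $(-1)^d\mu(X)$ and sum over $X$:

$$
\sum_{X\cap B\ne\emptyset}w(X)=\sum_{G\cap B\ne\emptyset}(-1)^{d-\dim G}\sum_{X\supseteq G}\mu(X).
$$

By (1) with $Y=\operatorname{aff}G$, the inner sum is $1$ if $G$ is a region and $0$ otherwise. ∎

*Proof of Theorem B.* By the definition of $X_C(z)$, the set $\overline C$ contains a neighbourhood of $\pi_C(z)$ in $X_C(z)$. So $\pi_C(z)$ is a local minimum, and hence a global minimum, of the convex function $y\mapsto\|z-y\|$ on $X_C(z)$. Thus

$$
\operatorname{dist}(z,C)=\operatorname{dist}(z,X_C(z)).\tag{4}
$$

Since $z$ is generic, it follows that $X_C(z)=X$ if and only if $\operatorname{dist}(z,C)=\operatorname{dist}(z,X)$.

For every real $s$, the Lemma applied to $B=\{y:\|z-y\|<s\}$ gives

$$
\#\{C:\operatorname{dist}(z,C)<s\}=\sum_{Y:\ \operatorname{dist}(z,Y)<s}w(Y).
$$

Compare the jumps of these two step functions at $s=\operatorname{dist}(z,X)$. The left side jumps by the number of regions with $X_C(z)=X$. The right side jumps by $w(X)$. ∎

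*Proof of Theorem A.* The function $z\mapsto\operatorname{dist}(z,X)^2$ is a polynomial with zero set $X$. Distinct flats therefore give distinct polynomials, which agree only on a null set. So almost every $z$ is generic, and for such $z$ Theorem B gives

$$
\#\{C:\dim X_C(z)=k\}=(-1)^{d-k}\sum_{\dim X=k}\mu(X).
$$

Average over $z\in B_R(a)$ and let $R\to\infty$. The left side becomes $\sum_C\nu_k(C)$, which is nonnegative. The right side is, up to sign, the coefficient of $t^{\,r-d+k}$ in $\chi_{\mathcal A}(t)$. ∎

**Example.** Take three lines through the origin of $\mathbb R^2$. A small disc about a generic point meets one region. As it grows, it gains one region at each of the three lines, and the last two regions at the origin. So one projection is two-dimensional, three are one-dimensional and two are zero-dimensional. This matches $\chi_{\mathcal A}(t)=t^2-3t+2$.

## 4. Supplement: arbitrary points

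This section is not needed for Theorems A and B. It shows that the same Lemma locates the projections of every point, generic or not.

**Proposition.** *For all $z,p\in\mathbb R^d$,*

$$
\#\{C:\pi_C(z)=p\}=\sum_{X:\ \pi_X(z)=p}w(X).
$$

*Proof.* Let $B=\{y:\|z-y\|<\|z-p\|\}$. Choose an open ball $U$ about $p$ so small that a region or flat $K$ meets $U$ exactly when $p\in\overline K$.

Suppose $p\in\overline K$. Then $\pi_K(z)\ne p$ exactly when $\overline K$ contains a point $q\in B$. In that case the segment $(p,q]$ lies in $\overline K\cap B$ and enters $U$, so $K$ meets the open set $U\cap B$. Conversely, if $K$ meets $U\cap B$, then $p$ is not nearest.

Hence, for every region or flat $K$, we have $\pi_K(z)=p$ if and only if $K$ meets $U$ but not $U\cap B$. Subtract the Lemma for $U\cap B$ from the Lemma for $U$. ∎

The proof of (4) shows that $\pi_C(z)=\pi_{X_C(z)}(z)$ for every $z$. The Proposition therefore gives the conclusion of Theorem B whenever the points $\pi_X(z)$ are pairwise distinct. The $\pi_X$ are distinct affine maps, so this holds outside finitely many hyperplanes, which recovers [K, Theorem 1.1]. A different identity valid at every point, counting closed projection cones with their overlaps, appears in [BMS, Section 3].

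## Appendix: the volumes (2) are well defined

For $p\in\overline C$, we have $\pi_C(z)=p$ exactly when the linear function $\langle z-p,\cdot\rangle$ attains its maximum over $\overline C$ at $p$. If $p$ is in the relative interior of a face $F$, this says that the maximum is attained on all of $F$, that is, $z-p$ lies in the normal cone $N_F$. So the points projecting into $\operatorname{relint}F$ form the set

$$
P=\operatorname{relint}F+N_F.
$$

This set is nonempty and convex, hence measurable.

Fix $b\in P$. By convexity, $(P-b)/R$ shrinks as $R$ grows. So $\operatorname{vol}(P\cap B_R(b))/\operatorname{vol}B_R(b)$ is nonincreasing in $R$ and has a limit. Moving the centre from $b$ to $a$ changes the numerator by $O(R^{d-1})$, which does not affect the limit. Summing over the $k$-dimensional faces shows that (2) exists and is independent of $a$.

In the central case $P$ is invariant under positive scaling, so (2) is the fraction of the unit ball used in [KS].
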